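# Dynamical Instability of a Many-body Kapitza Pendulum at Every Driving Frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the classical many-body Kapitza pendulum, a chain of coupled pendula in a periodically modulated gravitational field. Citro *et al.* reported a non-absorbing phase of this system below a finite drive strength. We prove that at infinite times no state of the chain is robustly stable, for any coupling, frequency and nonzero amplitude. First, the chain has spatially periodic solutions whose energy per site grows like $(\log t)^2$. Second, every translation-invariant state, including the hanging, inverted and thermal ones, can be changed on an arbitrarily small fraction of the sites so that its energy density tends to infinity. The change costs an arbitrarily small energy density. The mechanism is Arnold diffusion, which we establish through a large-velocity expansion, an asymptotic formula for an exponentially small separatrix splitting, and a variational construction. No genericity assumption is made.

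## I. Introduction

Whether a periodically driven many-body system can avoid heating forever is a basic question of Floquet engineering. Generic systems are expected to absorb energy until they reach infinite temperature [2], whereas a single driven pendulum keeps a bounded energy. Citro *et al.* [1] asked which behavior prevails in a driven chain of pendula and in its sine-Gordon limit. From a high-frequency expansion, a Gaussian ansatz and finite-time simulations, they concluded that a non-absorbing phase persists up to a finite drive strength. They argued that it survives at infinite times and depends little on the initial conditions.

Later work points instead to a long prethermal plateau. For bounded spins, heating is provably exponentially slow in the frequency [3]. For kicked rotor chains, simulations and statistical arguments show a plateau followed by energy diffusion [4] (see Ref. [5] for a review). The prethermalization theorems bound the heating from above and do not show that it occurs. Heating has been proved for certain algebraic Floquet maps on a compact phase space [6].

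For coupled pendula the expected mechanism is Arnold diffusion [7]. It has been established for generic perturbations on bounded ranges of the actions [8], and for pendulum lattices with specially designed couplings [9]. Orbits of unbounded energy are known in Mather's acceleration problem [10], where the free motion must have a hyperbolic periodic orbit, which free rotors lack. None of these results applies to the chain of Ref. [1] at given values of its parameters.

Here we prove unbounded absorption in that chain for all parameter values with a nonzero drive. Understood as an infinite-time threshold that tolerates dilute changes of the initial state, the critical drive amplitude is therefore zero. We use the Hamilton–Jacobi approach to separatrix splitting [11] and Bessi's variational approach to diffusion [12]. The small parameter is the inverse velocity of the pendula, so the drive need not be weak, fast or slow. At large velocity, the resonances that usually obstruct diffusion are much weaker than the splitting, and we can dispense with invariant tori altogether.

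## II. Review of a single driven pendulum

The Kapitza pendulum [13] obeys
$$\ddot\phi=-g(t)\sin\phi,\qquad g(t)=g_0+g_1\cos\gamma t. \tag{1}$$
Its fixed points $\phi=0,\pi$ are linearly stable in parts of the parameter plane. A global form of stability holds for all parameters: at large velocity the pendulum is almost a free rotor, and invariant curves bound the velocity of every solution for all times [14]. With two or more pendula, invariant tori no longer divide the phase space. We will see that two coupled pendula already suffice for unbounded absorption.

## III. Many-body Kapitza pendulum

We consider the infinite chain
$$\ddot\phi_x=J\sin(\phi_{x+1}-\phi_x)+J\sin(\phi_{x-1}-\phi_x)-g(t)\sin\phi_x,\qquad x\in\mathbb Z. \tag{2}$$
This is the model of Eq. (3) in Ref. [1], with $J=\Lambda^2$ and their $Kg(t)$ renamed $g(t)$. Throughout, $J>0$, $\gamma>0$, $g_0\in\mathbb R$ and $g_1\neq0$ are arbitrary and fixed. Solutions exist for all initial data (Appendix C).

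A *state* is a translation-invariant probability distribution of the initial data. Its kinetic energy density is $E(t)=\frac12\langle\dot\phi_0(t)^2\rangle$, which differs from the full energy density by a bounded amount.

**Theorem 1.** *There are constants $P$, $C$ and $\lambda\in\{\sqrt{2J},2\sqrt J\}$ with the following property. For every $C^1$ function $v:[0,\infty)\to[P,\infty)$ with $|\dot v|\le\lambda^2e^{-4v/\lambda}$, Eq. (2) has a solution with $\phi_{x+4}=\phi_x$ and*
$$|\dot\phi_x(t)-v(t)|\le C\qquad\text{for all }x\text{ and all }t\ge0.$$
*In particular, the choice $v=\frac\lambda4\log(e^{4P/\lambda}+4\lambda t)$ gives a solution $\phi^*$ with $\dot\phi^*_x=\frac\lambda4\log t+O(1)$ as $t\to\infty$.*

**Theorem 2.** *There is a constant $C_0$ with the following property. Let $\mu$ be any state, let $0<\delta\le\frac14$, and let $\varepsilon(t)>0$ be any function tending to zero. One can reset a random set of sites of density at most $\delta$, to new angles and to velocities of modulus at most $C_0$, so that the resulting state $\mu'$ satisfies*
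$$E(t)\ge\varepsilon(t)(\log t)^2\qquad\text{for all sufficiently large }t.$$
*If $\mu$ is ergodic or mixing under translations, so is $\mu'$.*

The reset raises $E(0)$ by at most $C_0^2\delta/2$. With $\varepsilon=1/\log\log t$, the energy density then tends to infinity.

**Corollary.** *(a) For any $E_0>0$, the states with $\sup_tE(t)=\infty$ form a dense $G_\delta$ subset of the states with $E(0)\le E_0$, in the weak topology.*

*(b) On a ring whose length is a multiple of four, no function that tends to $+\infty$ with the kinetic energy is conserved by the evolution over one period.*

Part (b) excludes a confining Floquet Hamiltonian at every frequency.

To reduce the chain to two pendula, put $\phi_x=s+\sigma_xr$. Here the signs $\sigma_x$ repeat either the pattern $++--$ or the pattern $+-$. Every site then has one, respectively two, neighbors of the opposite sign. Let $\lambda^2=2J$, respectively $4J$, and rescale $t\to\lambda t$, $g\to g/\lambda^2$, $\gamma\to\gamma/\lambda$. Equation (2) becomes the Euler–Lagrange equation of
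$$L=\tfrac12(\dot s^2+\dot r^2)+U,\qquad U=\tfrac12\cos^2r+g(t)\cos s\cos r. \tag{3}$$
In these units we need two conditions:
$$(g_0,\gamma^2)\ne(0,\tfrac72),\qquad |g_0|\neq|g_1|\cosh\tfrac{\pi\gamma}2. \tag{4}$$
If $g_0=0$ only the first can fail, and if $g_0\ne0$ only the second. The two patterns give different rescaled frequencies, so at least one of them satisfies (4). We fix such a pattern and use its units in Secs. IV–VI and Appendices A and B.

## IV. Large-velocity expansion

For $g=0$ the angle $s$ rotates freely. The antiphase positions $r=\pm\pi/2$ are hyperbolic, and are joined by the separatrix $\dot r=\cos r$. We now construct the perturbed separatrices at a large velocity $\dot s\approx p$.

Constants $C,c>0$ are independent of $p$ and of the order of the expansion. A quantity is *negligible* if it is $O(e^{-Ap})$ for every $A$. We write $\nabla=(\partial_s,\partial_r)$.

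In the Hamilton–Jacobi equation $\partial_tS+\frac12(\nabla S)^2=U$, substitute $S=ps-\alpha t+\sin r+F$ with $\alpha=p^2/2+\beta$. This gives
$$\mathcal LF+\tfrac12(\nabla F)^2=g\cos s\cos r+\beta,\qquad \mathcal L=p\partial_s+\mathcal D,\quad \mathcal D=\partial_t+\cos r\,\partial_r. \tag{5}$$
We expand in powers of $g$ up to order $n=\lfloor p/2\gamma\rfloor$:
$$\mathcal LF_1=g\cos s\cos r,\qquad \mathcal LF_j=\beta_j-\tfrac12\sum_{l=1}^{j-1}\nabla F_l\cdot\nabla F_{j-l},\qquad\beta_1=0. \tag{6}$$
Each $F_j$ contains only modes $e^{iks+im\gamma t}$ with $|k|,|m|\le j$. Their frequencies $\nu=kp+m\gamma$ satisfy $|\nu|\ge|k|p/2$ if $k\ne0$, and $|\nu|\ge\gamma$ if $k=0\ne m$. Thus no small divisor appears up to order $n$.

Introduce $w=e^u=\tan(\frac r2+\frac\pi4)$, for which
$$\cos r=\frac{2w}{1+w^2}=\operatorname{sech}u,\qquad \cos r\,\partial_r=w\partial_w=\partial_u,\qquad \partial_r=\frac{1+w^2}2\,\partial_w.$$
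The points $r=-\pi/2$ and $r=0$ correspond to $w=0$ and $w=1$. Let $\rho=|1+w^2|^{-1}$. For $|w|\le1$ and $|\arg\zeta|\le\pi/4$,
$$\rho(we^{-\zeta})\le C\rho(w), \tag{7}$$
because $|1-e^{-2\zeta}|\le C(1-e^{-2\operatorname{Re}\zeta})\le C|1+w^2e^{-2\zeta}|$.

Put $Y=\pi/2-1/p$ and
$$\Omega=\{0\}\cup\{e^{iy-\zeta}:\ |y|\le Y,\ |\arg\zeta|\le\pi/4\},$$
where $\zeta=0$ is allowed. This set is invariant under the maps $w\mapsto we^{-\zeta}$. It contains $[0,1]$ and the disc $|w|\le e^{-\pi}$, and $\frac12\le\rho\le Cp$ on it. For a function with Fourier coefficients $f_{km}(w)$, define
$$\|f\|_a=\sum_{k,m}e^{|k|+3\gamma|m|}\sup_\Omega\frac{|f_{km}|}{\rho^a}. \tag{8}$$
These norms obey $\|f\tilde f\|_2\le\|f\|_1\|\tilde f\|_1$, and they control $f$ on the strip $|\operatorname{Im}s|\le1$, $|\operatorname{Im}t|\le3$.

**Lemma 1.** *For $j\le n$, Eq. (6) has a unique solution that is holomorphic at $w=0$ and whose constant mode vanishes there. It extends to the plane cut along $\pm i[1,\infty)$, and*
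$$\|\nabla F_j\|_1+|\beta_j|\le(C/p)^j.$$
*On the strip, $|F_j|\le(C/p)^j$ for $w\in[0,1]$ and for $|w|\le e^{-\pi}$. The same holds for complex $p$ within distance $1$ of a large real value, with $n$ and $\Omega$ kept fixed.*

*Proof.* Each mode obeys an equation $wF'+i\nu F=f$. For $\operatorname{Re}\nu\ne0$ there is a unique solution holomorphic at $0$, and it continues along rays to the cut plane. On $\Omega$ it equals
$$G_\nu f(w)=\int e^{-i\nu\zeta}f(we^{-\zeta})\,d\zeta, \tag{9}$$
taken from $0$ to infinity along $\arg\zeta=-\frac\pi4\operatorname{sgn}\operatorname{Re}\nu$. On this ray $|e^{-i\nu\zeta}|\le e^{-|\nu\zeta|/2}$. This remains true for complex $p$, since then $|\operatorname{Re}\nu|\ge|k|p/3$ and $|\operatorname{Im}\nu|\le|k|$.

Suppose $|f|\le\rho^2$. By (7), $|F|\le C\rho^2/|\nu|$, and the equation then gives $|wF'|\le C\rho^2$. For $k=m=0$ we choose $\beta_j$ to cancel $f(0)$, and the last bound holds again. Hence $|\partial_rF|\le C\rho$, directly for $|w|\ge e^{-\pi}$ and by the maximum principle inside that circle. Also $|kF|\le C\rho^2/p\le C\rho$. Summing over modes,
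$$\|\nabla F_j\|_1+|\beta_j|\le C\sum_{l=1}^{j-1}\|\nabla F_l\|_1\|\nabla F_{j-l}\|_1.$$

For $j=1$ we have $k=\pm1$, $|f|\le C\rho$ and $|f'|\le C\rho^2$. Formula (9) and its $w$-derivative give $\|\nabla F_1\|_1\le C/p$. The recursion is majorized by that of the Catalan numbers, which proves the bound on $\nabla F_j$ and $\beta_j$. The bound on $F_j$ follows from (9), or by integration from $w=0$ for the constant mode. ∎

From now on $F^-=\sum_{j\le n}F_j$ and $\beta=\sum_{j\le n}\beta_j$. The residual in (5) has norm $\|\cdot\|_2$ at most $n^2(C/p)^{n+1}$, which is negligible. By Cauchy's estimate, so is its $p$-derivative at fixed $n$. Since $g$ is even,
$$F^+(r,s,t)=-F^-(-r,-s,-t)$$
solves (5) to the same accuracy, with the same $\beta$. Both functions are real for real arguments. $F^-$ describes motion leaving $r=-\pi/2$, and $F^+$ motion approaching $r=\pi/2$.

## V. Splitting of the separatrices

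Let $\Delta=F^--F^+$ and
$$M(\tau)=-\int_{-\infty}^\infty g(\tau+\zeta)^2\operatorname{sech}^2\zeta\,\big(1+\tfrac12\tanh^2\zeta\big)\,d\zeta. \tag{10}$$

**Lemma 2.** *There are real coordinates $(\theta,\tau)$, differing from $(s,t)$ by periodic functions that are $O(1/p)$ in $C^1$, such that at $r=0$*
$$\Delta=\Phi_0(\tau)+2\pi e^{-\pi p/2}\Big[\operatorname{Re}\big(g(\tau+\tfrac{i\pi}2)e^{i\theta}\big)+O(1/p)\Big], \tag{11}$$
$$\Phi_0(\tau)=\mathrm{const}+p^{-4}\big[M(\tau)+O(1/p)\big]. \tag{12}$$

*Proof.* We work on the arc $u=iy$, $|y|\le Y$, where $\cos r=1/\cos y=2\rho$. Both $F^\pm$ are defined there, since $r\to-r$ means $y\to-y$. Write $\|\cdot\|$ for the norm (8) with $a=0$ and the supremum taken over the arc.

*Step 1: transport equation.* Subtracting the equations for $F^\pm$ shows that $X\Delta$ is negligible, where
$$X=\mathcal L+a\,\partial_u+b\,\partial_s,\qquad a=\frac{\partial_r(F^-+F^+)}{2\cos r},\qquad b=\frac{\partial_s(F^-+F^+)}2.$$
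By Lemma 1, the parts of order $j$ obey $\|a_j\|\le(C/p)^j$ and $\|b_j\|\le p(C/p)^j$.

Write $g=\sum_{|m|\le1}\hat g_me^{im\gamma t}$. The first-order part of $\Delta$ is the Melnikov integral
$$\begin{aligned}\Delta_1&=\int_{-\infty}^\infty g(t+\zeta)\cos(s+p\zeta)\operatorname{sech}(u+\zeta)\,d\zeta\\&=\pi\sum_m\hat g_m\operatorname{sech}\frac{\pi(p+m\gamma)}2\,\cos\big[s-pu+m\gamma(t-u)\big],\end{aligned} \tag{13}$$
so $\|\Delta_1\|\le C$. The rest of $\Delta$ is $O(p^{-2})$ at $y=0$, and its $y$-derivative is $O(p^{-2}\cos^{-2}y)$. Since $\tan Y\le p$, we get $\|\Delta-\Delta_1\|\le C/p$.

*Step 2: first integrals.* We seek $\theta=s-pu+\xi$ and $\tau=t-u+\chi$ with $X\theta$ and $X\tau$ negligible. This requires $X\xi\approx pa-b$ and $X\chi\approx a$. Solve to order $n$:
$$\mathcal L\xi_j=pa_j-b_j-\sum_{l<j}\big(a_l\partial_u\xi_{j-l}+b_l\partial_s\xi_{j-l}\big),$$
and likewise for $\chi_j$, with $a_j$ in place of $pa_j-b_j$.

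Each mode obeys $\partial_y\xi=\nu\xi+if$. Impose $\xi=0$ at $y=Y\operatorname{sgn}\nu$, or at $y=0$ if $\nu=0$. Then $\sup|\xi|\le\min(\pi,1/|\nu|)\sup|f|$. Consequently
$$N(\xi):=\|\xi\|+\|\partial_u\xi\|+p\|\partial_s\xi\|\le C\|f\|.$$
Induction gives $N(\xi_j)\le p(C/p)^j$ and $N(\chi_j)\le(C/p)^j$, so the residuals are negligible.

The term $\xi_1$ has only the modes $k=\pm1$, so $\|\xi_1\|\le C/p$. A $t$-derivative costs at most a factor $\gamma j$ at order $j$. Thus $\xi$, $\chi$ and their $s$- and $t$-derivatives are $O(1/p)$ in norm. The construction commutes with complex conjugation combined with $y\to-y$, so $\theta$ and $\tau$ are real at $y=0$.

*Step 3: Fourier coefficients.* Let $Z_{km}=e^{-ik\theta-im\gamma\tau}$ and $\mathcal J=\partial(\theta,\tau)/\partial(s,t)=1+O(1/p)$. Define
$$\Phi_{km}(y)=\langle\Delta\,Z_{km}\,\mathcal J\rangle_{s,t},$$
where the average is over one period of $s$ and of $t$. The numbers $\Phi_{km}(0)$ are the Fourier coefficients of $\Delta|_{r=0}$ in the variables $(\theta,\tau)$.

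Since $d(\Delta Z_{km}\,d\theta\wedge d\tau)=Z_{km}\,d\Delta\wedge d\theta\wedge d\tau$, Stokes' theorem gives
$$\frac{d\Phi_{km}}{dy}=i\Big\langle Z_{km}\,\frac{\partial(\Delta,\theta,\tau)}{\partial(u,s,t)}\Big\rangle_{s,t}.$$
Column operations replace the $u$-derivatives in this determinant by $X(\Delta,\theta,\tau)/(1+a)$. The other entries are at most polynomial in $p$, so the determinant is negligible.

For $k\ne0$, take $y$ with the sign of $k$, and shift the averages to $\operatorname{Im}s=-\operatorname{sgn}k$ and $\operatorname{Im}t=-3\operatorname{sgn}m$. There
$$|Z_{km}|\le e^{-|k|p|y|}\,e^{-|k|/2-\gamma|m|}.$$
It follows that $\Phi_{km}(0)$ equals $\Phi_{km}(Y\operatorname{sgn}k)$ up to errors whose sum over all $k\neq0$ and $m$ is negligible. The modes $|k|\ge2$ contribute $O(e^{-2pY})=O(e^{-\pi p})$ in total.

For $k=1$ and $y=Y$, replace $\Delta$ by $\Delta_1$ and $e^{-i\xi-im\gamma\chi}\mathcal J$ by $1$. The error, summed over $m$, is $O(e^{-pY}/p)=O(e^{-\pi p/2}/p)$. By (13), the remaining term is
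$$\tfrac\pi2\hat g_m\operatorname{sech}\tfrac{\pi(p+m\gamma)}2=\pi e^{-\pi p/2}\,\hat g_me^{-\pi m\gamma/2}+O(e^{-\pi p}).$$
Summing over $m$ and adding the complex conjugate gives (11), with $\Phi_0$ the $\theta$-average.

*Step 4: the average.* Appendix A shows that $\Delta|_{r=0}=\mathrm{const}+p^{-4}M(t)+O(p^{-5})$. Together with (11) and $t=\tau+O(1/p)$, this gives (12). ∎

The weight in (10) is $\frac32\operatorname{sech}^2\zeta-\frac12\operatorname{sech}^4\zeta$, whose Fourier transform is
$$\hat w(\omega)=\frac{\pi\omega\,(14-\omega^2)}{12\sinh(\pi\omega/2)}.$$
Therefore
$$M=\mathrm{const}-2g_0g_1\hat w(\gamma)\cos\gamma\tau-\tfrac12g_1^2\hat w(2\gamma)\cos2\gamma\tau.$$
The first condition in (4) says that $M$ is not constant. The second says that $g(\tau+i\pi/2)\ne0$ for real $\tau$.

Let $\tau_*$ be a minimum point of $M$, and put $g_*=g(\tau_*+i\pi/2)$. Choose $\theta_*$ with $g_*e^{i\theta_*}=-|g_*|$. Choose $\tau_0>0$ so small that $M(\tau_*\pm\tau_0)>M(\tau_*)$, and that $|g(\tau+i\pi/2)-g_*|\le|g_*|/4$ for $|\tau-\tau_*|\le\tau_0$. The window
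$$\mathcal R(p)=\{(s,t):\ |\theta-\theta_*|\le\pi/2,\ |\tau-\tau_*|\le\tau_0\}$$
then satisfies, at $r=0$ and for large $p$,
$$\min_{\partial\mathcal R(p)}\Delta\ \ge\ \min_{\mathcal R(p)}\Delta+c\,e^{-\pi p/2}. \tag{14}$$
Indeed, on the sides $\tau=\tau_*\pm\tau_0$, the function $\Delta$ exceeds its value at $(\theta_*,\tau_*)$ by at least $cp^{-4}$. On the other two sides, moving $\theta$ to $\theta_*$ at fixed $\tau$ lowers the bracket in (11) by at least $|g_*|/2-O(1/p)$.

## VI. Variational approach

For $z=(s,t)$ and $z'=(s',t')$, let $\mathcal A(z,z')$ be the least action $\int L\,dt$ of a path from the point $(s,0)$ at time $t$ to the point $(s'+\pi,\pi)$ at time $t'$. This minimum is attained and is continuous in $(z,z')$. Write $F^\pm(z)$ for the values at $r=0$, and $\alpha'=\partial_p\alpha=p+O(1/p)$.

**Lemma 3.** *Let $T=t'-t\in[\frac12e^{2p},2e^{2p}]$ and $s'-s-\alpha'T=O(p)$. Then*
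$$\mathcal A(z,z')=p(s'-s)-\alpha T+F^-(z')-F^+(z)+\mathrm{const}(p)+O(p^2e^{-2p}). \tag{15}$$
*There is a minimizing path with $0<r<\pi$ at all intermediate times, and along it $|\dot s-p|+|\dot r|\le C$.*

The proof is in Appendix B. Because $2>\pi/2$, the error in (15) is much smaller than the barrier in (14).

*Proof of Theorem 1.* In the present units $|\dot v|\le e^{-4v}$. Extend $v$ as a constant to $t<0$.

Let $\bar s_0=0$, and let $\bar t_0$ be a sufficiently negative multiple of $2\pi/\gamma$. Define recursively:

- $p_j=v(\bar t_j)$;
- $\bar t_{j+1}-\bar t_j$ is the multiple of $2\pi/\gamma$ nearest to $e^{2p_j}$;
- $\bar s_{j+1}-\bar s_j$ is the multiple of $2\pi$ nearest to $\alpha'(p_j)(\bar t_{j+1}-\bar t_j)$.

The function $e^{4v}$ has slope at most $4$. Hence $v(t)=p_j+O(e^{-2p_j})$ for $|t-\bar t_j|\le2e^{2p_j}$, and in particular $p_{j+1}-p_j=O(e^{-2p_j})$.

Put $\mathcal R_j=\mathcal R(p_j)+(\bar s_j,\bar t_j)$. Lemma 3, with $p=p_j$, applies to every pair of points in $\mathcal R_j\times\mathcal R_{j+1}$. For fixed $N$, minimize
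$$\sum_{j=0}^{N-1}\mathcal A(z_j,z_{j+1})\qquad\text{over }z_j=(s_j,t_j)\in\mathcal R_j.$$
For $0<j<N$, the dependence on $z_j$ is given, up to $O(p_j^2e^{-2p_j})$, by
$$(p_{j-1}-p_j)s_j-\big(\alpha(p_{j-1})-\alpha(p_j)\big)t_j+F^-_{p_{j-1}}(z_j)-F^+_{p_j}(z_j).$$
The first two terms vary by $O(p_je^{-2p_j})$ across the window. By analyticity in $p$, replacing $F^-_{p_{j-1}}$ by $F^-_{p_j}$ costs $O(e^{-2p_j})$. A change of $n$ by one has a negligible effect on $F^-$ and $\alpha$. What remains is $\Delta(z_j)$. If $P$ is large, (14) therefore forces the minimizing $z_j$ to lie in the interior of $\mathcal R_j$.

The Lagrangian is invariant under $(s,r)\to(s+\pi,r+\pi)$. Translate the $j$th minimizing path by $(j\pi,j\pi)$, and join the pieces. The resulting path crosses $r=j\pi$ at time $t_j$. Any small variation supported near $t_j$ still crosses this level at a point of the translated window, so it cannot lower the action. The joined path thus solves the equations of motion at the junctions as well.

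By Lemma 3, it satisfies $|\dot s-v(t)|+|\dot r|\le C$ on $[0,t_N]$, with $C$ independent of $N$. Let $N\to\infty$ along a subsequence for which the data at $t=0$ converge, with angles taken modulo $2\pi$. The limiting solution obeys the same bound for all $t\ge0$. Restoring the units proves the theorem. ∎

## VII. Dynamics of the infinite chain

Let $B=4J+|g_0|+|g_1|$. Appendix C shows that if two solutions have the same initial data within distance $d\ge1$ of a site $x$, then
$$|\dot\phi_x(t)-\dot\phi_x'(t)|\le2\sqrt B\qquad\text{for }0\le t\le\frac{2d}{e\sqrt B}. \tag{16}$$
A long block prepared in the initial data of $\phi^*$ therefore heats for a time proportional to its length, whatever its surroundings.

*Proof of Theorem 2.* Let $\delta_i=\delta2^{-i}$ for $i\ge1$. Choose increasing multiples of four $\ell_i$ such that $\varepsilon(t)\le4^{-i-1}$ for all $t\ge T_i:=\ell_i/(2e\sqrt B)$.

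Independently for all $x$ and $i$, and independently of the sample drawn from $\mu$, start a block of level $i$ and length $\ell_i$ at site $x$ with probability $\delta_i/\ell_i$. On each block, overwrite the initial data with a translate of those of $\phi^*$. Where blocks overlap, the highest level wins, and then the leftmost block.

The expected number of blocks covering a site is $\delta$. So the rule is almost surely well defined, and the reset set has density at most $\delta$. We may take $C_0=\max_x|\dot\phi^*_x(0)|$. The new state is a translation-covariant function of $\mu$ and an independent i.i.d. field. It therefore inherits ergodicity or mixing from $\mu$.

Call a block of level $i$ *intact* if no other block of level at least $i$ meets it. The probability that a given block is not intact is at most
$$\sum_{l\ge i}\frac{\delta_l}{\ell_l}(\ell_l+\ell_i)\le2\delta\le\tfrac12.$$
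Intact blocks of the same level are disjoint. Hence the origin lies in the middle half of an intact block of level $i$ with probability at least $\delta_i/4$.

On this event, (16) with $d=\ell_i/4$ gives $\dot\phi_0(t)\ge\frac\lambda4\log t-C$ for $1\le t\le T_i$. Thus, for large $i$ and $T_{i-1}<t\le T_i$,
$$E(t)\ge c\,\delta\,2^{-i}(\log t)^2\ge4^{-i}(\log t)^2\ge\varepsilon(t)(\log t)^2.\qquad∎$$

*Proof of the Corollary.* For (a), the velocity $\dot\phi_0(t)$ is continuous in the product topology (Appendix C). So $E(t)$ is lower semicontinuous in the state, and the condition $\sup_tE(t)=\infty$ defines a $G_\delta$ set. For density, multiply all velocities of a given state by a factor slightly below one, and apply Theorem 2 with small $\delta$. Part (b) follows by evaluating the function along $\phi^*$. ∎

## VIII. Physical implications and outlook

To summarize, the classical many-body Kapitza pendulum absorbs an unbounded energy density at every frequency and every nonzero amplitude, starting arbitrarily close to any homogeneous state. This includes the regions where the hanging or the inverted configuration is linearly stable. For this chain, the stability boundaries of Ref. [1] describe linear or finite-time behavior. They do not enclose a phase that is stable under dilute changes of the initial state.

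The result has three limitations.

- The absorbing blocks are finely tuned, and rotate much faster than the drive frequency. We do not prove that an *unperturbed* thermal or Gaussian state heats.
- The logarithmic law is the rate of the solutions we construct. It is not a prediction for typical heating, and it is compatible with the long plateaus of Refs. [3–5].
- The proof uses the periodicity of the coupling in Eq. (2). It does not cover the quantum model, or the sine-Gordon theory with a harmonic gradient term and a cutoff.

Removing any of these restrictions remains an open problem.

## Appendix A: Fourth-order expansion

On $0\le w\le1$ we have $\sum_{j\ge5}F_j=O(p^{-5})$, so only $F_1,\dots,F_4$ matter. For real $\nu\ne0$,
$$G_\nu f=\frac{f(0)}{i\nu}+\int_0^\infty e^{-i\nu\zeta}\big[f(we^{-\zeta})-f(0)\big]d\zeta,\qquad G_\nu f=\frac{f-G_\nu(wf')}{i\nu}.$$
The first formula bounds $G_\nu$ on $C^l[0,1]$, for every $l\ge1$, uniformly in $|\nu|\ge\gamma$. Iterating the second expands the modes with $k\ne0$ in powers of $1/p$. For $k=0$ the solution operator does not depend on $p$.

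Hence $F_1+\dots+F_4$ has an asymptotic expansion $\sum_{l\ge1}p^{-l}F^{(l)}$, which can be differentiated. It satisfies (5) through order $p^{-4}$. With $A=g\cos r$, this means $\partial_sF^{(1)}=A\cos s$ and
$$\partial_sF^{(l+1)}+\mathcal DF^{(l)}+\tfrac12\sum_{l'=1}^{l-1}\nabla F^{(l')}\cdot\nabla F^{(l-l')}=\beta^{(l)},\qquad1\le l\le4.$$

Let $f_l$ be the $s$-average of $F^{(l)}$. If $\mathcal Df$ is constant, and $f$ is periodic in $t$ and smooth at $w=0$, then $f$ is constant. Averaging the equations with $l=1$ and $l=3$ shows that $f_1$ and $f_3$ are constant. For $l=2$, the identity $A^2+(\partial_rA)^2=g^2$ gives $\mathcal Df_2=\beta^{(2)}-g^2/4$, so $f_2$ depends on $t$ only. Up to constants,
$$F^{(1)}=A\sin s,\qquad F^{(2)}=\mathcal DA\,\cos s+f_2(t),\qquad F^{(3)}=-\mathcal D^2\!A\,\sin s-\tfrac18g^2\cos2r\sin2s.$$
The same recursion holds for $F^+$, with regularity imposed at $r=\pi/2$. These three terms, and the oscillating part of $F^{(4)}$, therefore cancel in $\Delta$ up to constants.

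The average of the equation with $l=4$ is $\mathcal Df_4=\beta^{(4)}-Q$, where
$$Q=\tfrac14\big[(\mathcal DA)^2+(\partial_r\mathcal DA)^2\big]-\tfrac12\big[A\,\mathcal D^2\!A+\partial_rA\,\partial_r\mathcal D^2\!A\big].$$
Write $\mathsf c=\cos r$ and $\mathsf d=\sin r$. Then
$$\mathcal DA=\dot g\,\mathsf c-g\,\mathsf{cd},\qquad \mathcal D^2\!A=\ddot g\,\mathsf c-2\dot g\,\mathsf{cd}-g\,\mathsf c\cos2r.$$
The two brackets in $Q$ are, respectively,
$$\dot g^2-2g\dot g\,\mathsf d^3+g^2(1-3\mathsf c^2\mathsf d^2)\qquad\text{and}\qquad g\ddot g-2g\dot g\,\mathsf d^3-g^2(2\mathsf c^2-1+4\mathsf c^2\mathsf d^2).$$
Consequently
$$Q=\Big[\tfrac14(\dot g^2-g^2)-\tfrac12g\ddot g\Big]+\mathcal D\big(\tfrac14g^2\mathsf d^3\big)+g^2\mathsf c^2\big(1+\tfrac12\mathsf d^2\big).$$
The first two terms contribute equally to $F^-$ and $F^+$. The last vanishes at $r=\pm\pi/2$. It is integrated along the separatrix $\mathsf c=\operatorname{sech}u$, $\mathsf d=\tanh u$, from $u=-\infty$ for $F^-$ and from $u=+\infty$ for $F^+$. The difference of the two functions $f_4$ at $u=0$ is thus $M(t)$ plus a constant, as claimed.

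## Appendix B: Minimal action

We prove Lemma 3. Let $r_0=1/100$, and define
$$S^a=ps-\alpha t+\sin r+F^+(r,s,t)\qquad(0\le r\le\tfrac\pi2+r_0),$$
$$S^d=ps-\alpha t+2-\sin r+F^-(r-\pi,s-\pi,t)\qquad(\tfrac\pi2-r_0\le r\le\pi).$$
Both solve the Hamilton–Jacobi equation up to negligible errors. Both are also holomorphic in the disc $|r-\pi/2|\le2r_0$, where Lemma 1 applies.

**Matching.** The difference $\Gamma=S^d-S^a$ satisfies
$$\partial_t\Gamma+\tfrac12\nabla(S^a+S^d)\cdot\nabla\Gamma=\text{residual}. \tag{B1}$$
Temporarily replace $g$ by $\eta g$, so that $F_j\to\eta^jF_j$ and the residual is $O(\eta^{n+1})$ as a power series in $\eta$.

For $|\eta|\le cp$ and $(s,t)$ in the complex strip, $\Gamma$ is a small perturbation of $2-2\sin r$ in the disc. By Rouché's theorem it has a unique critical point $r_*(s,t)$ near $\pi/2$, holomorphic in $\eta$. The critical value $\Gamma_*(s,t)$ is bounded.

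By the recursive solution of $\partial_r\Gamma=0$, the coefficients of $\eta^j$ in $r_*$ and $\Gamma_*$ have only modes with $|k|,|m|\le j$. Evaluating (B1) at $r_*$ gives
$$\partial_t\Gamma_*+(p+O(\eta))\,\partial_s\Gamma_*=O(\eta^{n+1}).$$
The frequencies $\nu$ of the nonconstant modes up to order $n$ do not vanish. By induction, the coefficients of $\Gamma_*$ through order $n$ are therefore constant.

Now set $\eta=1$. By Cauchy's estimate, $\Gamma_*$ is a constant plus a function that is negligible together with its derivatives. Moreover, $r_*-\pi/2$ and its derivatives are $O(1/p)$.

Define $W=S^a$ for $r\le r_*$, and $W=S^d-\Gamma_*$ for $r\ge r_*$. This function is $C^1$ with a locally Lipschitz gradient. It solves the Hamilton–Jacobi equation on $0\le r\le\pi$ up to a negligible error. For every path $q=(s,r)$ in this strip, of duration $T\le2e^{2p}$,
$$\int L\,dt=W(\text{end})-W(\text{start})+\frac12\int|\dot q-\nabla W|^2dt+\text{negligible}. \tag{B2}$$
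For the endpoints of Lemma 3, the difference of the values of $W$ is the main term of (15), up to a negligible error.

**Lower bound.** The folding $r\mapsto\operatorname{dist}(r,2\pi\mathbb Z)$ maps any path into the strip and preserves its action and endpoints. Thus (B2) gives the lower bound in (15).

**Upper bound.** Differentiate (B1) in $r$ and evaluate at $r_*$. There $\nabla\Gamma$ is negligible and $\partial_r^2\Gamma\approx2$. Using $\partial_r\Gamma(r_*,s,t)=0$, we obtain
$$\big[\partial_rW-\partial_sW\,\partial_sr_*\big]_{r=r_*}=\partial_tr_*+\text{negligible}.$$
Put $h=r-r_*$, and let $V$ be the bracket evaluated at $r$ minus its value at $r_*$. Then $V=|\cos r-\cos r_*|+O(|h|/p)$, so $c|h|\le V\le C|h|$ on the strip. Along any path with $\dot s=\partial_sW+\varkappa$,
$$\dot r-\partial_rW=\dot h-V+\varkappa\,\partial_sr_*+\text{negligible}. \tag{B3}$$

Divide the time interval into thirds.

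1. On the first third, solve $\dot h=V$, $\dot s=\partial_sW$ forward from the initial point.
2. On the last third, solve the same equations backward from the final point. In both cases $|h|\le Ce^{-cT}$ at the inner end.
3. On the middle third, interpolate $h$ linearly, and solve $\dot s=\partial_sW+\varkappa$ forward with a constant $\varkappa$.

We must choose $\varkappa$ so that $s$ is continuous at the second junction. The functions $I^{a,d}=\partial_pS^{a,d}$ equal $s-\alpha't+O(1)$, and their gradients are $(1,0)+O(1/p)$. Differentiating the Hamilton–Jacobi equation in $p$ shows that $\partial_tI^{a,d}+\nabla S^{a,d}\cdot\nabla I^{a,d}$ is negligible.

Hence $s-\alpha't$ changes by $O(1)$ on each outer third. On the middle third $h$ is negligible, so $s-\alpha't$ changes by $\frac13\varkappa T(1+O(1/p))+O(1)$. The required total change is $O(p)$. By the intermediate value theorem, a suitable $\varkappa=O(p/T)$ exists.

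By (B3), the resulting path has $\int|\dot q-\nabla W|^2dt=O(p^2/T)$. This proves (15).

**The minimizer.** A folded minimizer is again a minimizer, and hence a smooth solution. If it touched $r=0$ or $r=\pi$ at an intermediate time, it would have $\dot r=0$ there. It would then stay on that level for all times, which is impossible.

By (15) and (B2), it satisfies $\int|\dot q-\nabla W|^2dt\le1$. Since $\nabla W=(p,0)+O(1)$ and the acceleration is bounded, $|\dot s-p|+|\dot r|\le C$ throughout. ∎

## Appendix C: Finite propagation speed

The argument is standard [15]. The force on a site in (2) is bounded by $B$. It is also $B$-Lipschitz in the maximum norm of the three angles on which it depends.

Picard iteration for $\phi_x(t)-\phi_x(0)-t\dot\phi_x(0)$ therefore converges in $\ell^\infty$, uniformly in the initial data on bounded time intervals. At a given site, each iterate depends continuously on finitely many initial coordinates. So the flow exists, is unique, and is continuous in the product topology.

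Suppose that two solutions have the same initial data for $|x|\le d$. Let $D_i(t)=\max_{|x|\le i}|\phi_x-\phi_x'|$. Then $D_d\le Bt^2$, and
$$D_i(t)\le B\int_0^t(t-t')D_{i+1}(t')\,dt'\qquad(i<d).$$
Iterating,
$$|\dot\phi_0-\dot\phi_0'|\le B\int_0^tD_1\,dt'\le2\sqrt B\,\frac{(\sqrt B\,t)^{2d+1}}{(2d+1)!}.$$
The inequality $l!\ge(l/e)^l$ gives (16).
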